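\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}{Problem}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\topes}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{On McMullen's problem for complexes of oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tope is complete if its degree in the tope graph equals the number of elements. McMullen's problem from 1972 asks how many elements in general position are needed to avoid complete topes, and Larman conjectured that twice the dimension is the threshold. We solve the problem exactly for lopsided systems, the complexes of oriented matroids that generalize simple affine arrangements, and the answer is the one predicted by Larman. Every uniform lopsided system of rank $d$ on at most $2d$ elements has a complete tope. On any larger number of elements there is one without, and it is realized by a convex polytope.

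For oriented matroids we prove a result in the opposite direction. For $d\geq 2$, every self-dual configuration of $2d+2$ points in general position in $\R^d$ is projectively equivalent to the vertex set of a convex polytope. As a corollary of the first result, the smallest VC-dimension of a dominating set of the hypercube $Q_n$ is $\lfloor n/2\rfloor$. Larman's conjecture itself remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{tope graph} of a hyperplane arrangement has the regions as its vertices, two regions being adjacent when they share a facet. Tope graphs are defined more generally for oriented matroids (OMs), affine oriented matroids (AOMs), the lopsided systems (LOPs) of Lawrence~\cite{Law83}, and the complexes of oriented matroids (COMs)~\cite{BCK18}, which contain the other three classes. Knauer and Marc~\cite{KM} characterized the tope graphs of all these systems in metric terms. Questions on OMs can therefore be read as questions on graphs, and one may ask which of the defining properties they depend on.

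Two classical problems concern the degrees in a tope graph. The simplex conjecture of Las Vergnas is about the minimum degree, and it was recently disproved by Gu and Knauer~\cite{GK26}. The other one is about the maximum degree. McMullen asked for the largest number $\nu(d)$ such that any $\nu(d)$ points in general position in $\R^d$ can be mapped onto the vertices of a convex polytope by a permissible projective transformation, see~\cite{Lar72}. Call a tope \emph{complete} if changing any one of its signs gives a tope again. Then $\nu(d)$ is the largest $n$ such that every realizable uniform OM of rank $d+1$ on $n$ elements has a complete tope, see~\cite{CdS85,HKM24}.

Larman~\cite{Lar72} proved $\nu(d)\geq 2d+1$, showed equality for $d=2,3$, and conjectured equality for all $d$. The case $d=4$ is due to Forge, Las Vergnas, and Schuchert~\cite{FLS01}. Cordovil and da Silva~\cite{CdS85} extended the problem and the lower bound to all uniform OMs. The quadratic upper bounds of Larman and of Las Vergnas~\cite{LV86} were improved by Ram\'irez Alfons\'in~\cite{RA01} to $\nu(d)<2d+\lceil (d+1)/2\rceil$.

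In this paper we study the problem for COMs. A halfspace of a uniform OM of rank $d+1$ on $n+1$ elements is a simple affine arrangement of $n$ pseudohyperplanes in dimension $d$. Its topes form a \emph{uniform} LOP of rank $d$, also known as a maximum class of VC-dimension $d$, see~\cite{GW94}. If the halfspace has no complete tope, then neither has the OM. So the counterpart of Larman's conjectured configuration of $2d+2$ points is a uniform LOP of rank $d$ on $2d+1$ elements without complete topes. We construct one for every $d$. We do not settle the conjecture for OMs, and we do not improve the general bounds on $\nu(d)$.

\bigskip
\noindent\textbf{Content of the paper:}
Our lopsided systems come from a guessing game. A sign-vector is read from left to right, and each sign is guessed before it is seen. The guess may depend only on the position and on the number of errors so far. The sign-vectors causing at most $d$ errors always form a uniform LOP of rank $d$. We use the rule that guesses $+$ as long as at most half of the earlier guesses were wrong, and $-$ otherwise. For a tope, there is a last moment at which exactly half of the guesses were wrong. Changing the next sign exchanges right and wrong guesses for the rest of the game, and so destroys the tope.

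The error counter is modeled on the travels that Ram\'irez Alfons\'in~\cite{RA01} uses for Lawrence oriented matroids, but unlike a travel it does not carry a sign. The exchange is the classical reflection principle for lattice paths, and our rule is the discrete form of Tanaka's equation $dX=\sign(X)\,dB$.

The conjectured extremal OMs have as many elements as twice their rank, so they have the same rank as their duals. This makes self-dual OMs natural candidates. They include the self-associated point sets of classical geometry, see~\cite{EP00}, for instance the union of two orthonormal bases in general position. We rule out all realizable self-dual OMs by an extremal choice of a cross-ratio, in the spirit of Shannon's proof that arrangements have simplicial cells~\cite{Sha79}.

\begin{thm}\label{thm:main}
Let $n\geq d\geq 1$.
\begin{itemize}
\item[(i)] If $n\leq 2d$, then every uniform LOP of rank $d$ on $n$ elements has a complete tope.
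\item[(ii)] If $n\geq 2d+1$, then there is a realizable uniform LOP of rank $d$ on $n$ elements without complete topes.
\item[(iii)] If $d\geq 2$, then every realizable self-dual uniform OM of rank $d+1$ on $2d+2$ elements has a complete tope.
\end{itemize}
\end{thm}
\begin{proof}
Part (i) is Lemma~\ref{lem:twocubes}. The system in (ii) is given by Theorem~\ref{thm:reflection}, and it is realizable by Theorem~\ref{thm:realizable}. Part (iii) is Theorem~\ref{thm:selfdual}.
\end{proof}

\noindent\textbf{Structure of the paper:}
Section~\ref{sec:prelim} fixes the terminology and proves the easy bound. In Section~\ref{sec:predictors} we construct the lopsided systems, and in Section~\ref{sec:realization} we realize them by polytopes. Section~\ref{sec:selfdual} treats self-dual OMs and is independent of the two preceding sections. Section~\ref{sec:corollaries} gives consequences for convex sets and for dominating sets of hypercubes. Section~\ref{sec:problems} lists open questions.

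\section{Topes, cubes, and uniform systems}\label{sec:prelim}
This section collects the few notions we need. For background on OMs see~\cite{BLSWZ}, and for COMs see~\cite{BCK18,KM}.

Let $\E$ be a finite set and $\topes\subseteq\{+,-\}^{\E}$. The members of $\topes$ are called \emph{topes}, and the subgraph of the hypercube induced by them is the \emph{tope graph}. We write $T^e$ for the sign-vector obtained from $T$ by changing the sign at $e$. A tope $T$ is \emph{complete} if $T^e\in\topes$ for all $e\in\E$.

A set $A\subseteq\E$ is \emph{shattered} by $\topes$ if every sign-vector on $A$ is the restriction of a tope. The largest size of a shattered set is the \emph{VC-dimension} or \emph{rank} of $\topes$. The set $A$ is \emph{strongly shattered} if there is a sign-vector on $\E\setminus A$ all of whose extensions to $\E$ are topes. These extensions form an \emph{$A$-cube} of $\topes$. Among the equivalent definitions of lopsidedness~\cite{Law83,BCDK06} we use the following.

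\begin{defi}
The set $\topes$ is (the tope set of) a \emph{LOP} if every shattered set is strongly shattered. A LOP is \emph{uniform of rank $d$} if its shattered sets are exactly the sets of size at most $d$. It is \emph{realizable} if $\topes$ is the set of orthants of $\R^{\E}$ met by some open convex set.
\end{defi}

The convex set in this definition is full-dimensional in $\R^{\E}$. A realizable uniform LOP of rank $d$ thus need not come from an arrangement in $\R^d$.

\begin{lem}\label{lem:twocubes}
If $\topes$ strongly shatters every set of size at most $d$ and $|\E|\leq 2d$, then $\topes$ has a complete tope.
\end{lem}
\begin{proof}
Partition $\E$ into sets $A,B$ of size at most $d$. An $A$-cube prescribes signs only on $B$, and a $B$-cube only on $A$. Hence the two cubes have a common vertex $T$. Each $T^e$ lies in one of them.
\end{proof}

\section{Lopsided systems without complete topes}\label{sec:predictors}
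We first describe a family of uniform LOPs (Proposition~\ref{prop:uniform}) and then single out a member without complete topes (Theorem~\ref{thm:reflection}). Throughout, $\E=\{1,\ldots,n\}$ and $0\leq d\leq n$.

\subsection{Predictors}
A \emph{predictor} is any function $f:\{0,\ldots,n-1\}\times\mathbb{Z}_{\geq0}\to\{+,-\}$. The \emph{error counts} of $T\in\{+,-\}^n$ are given by $c_0(T)=0$ and
\[
c_{j+1}(T)=\begin{cases} c_j(T) & \text{if } T_{j+1}=f(j,c_j(T)),\\ c_j(T)+1 & \text{otherwise.}\end{cases}
\]
We put $\topes(f,d)=\{T\in\{+,-\}^n\mid c_n(T)\leq d\}$.

For $A\subseteq\E$ there is a unique sign-vector $R^A$ whose errors occur exactly at the positions in $A$. With $a_j=|A\cap\{1,\ldots,j\}|$, it is given by $R^A_{j+1}=-f(j,a_j)$ if $j+1\in A$, and by $R^A_{j+1}=f(j,a_j)$ otherwise.

\begin{lem}\label{lem:compare}
Let $A\subseteq\E$ and $T\in\{+,-\}^n$.
\begin{itemize}
\item[(a)] If $T$ agrees with $R^A$ outside $A$, then $c_n(T)\leq|A|$.
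\item[(b)] If $T$ agrees with $R^A$ on $A$, then $c_n(T)\geq|A|$.
\end{itemize}
\end{lem}
\begin{proof}
Write $c_j=c_j(T)$. Both sequences $(c_j)$ and $(a_j)$ start at $0$ and grow by $0$ or $1$ in each step.

For (a) we show $c_j\leq a_j$ by induction. The step is clear if $c_j<a_j$ or $j+1\in A$. Otherwise $T_{j+1}=f(j,a_j)=f(j,c_j)$, so neither sequence grows.

For (b) we show $c_j\geq a_j$. The step is clear if $c_j>a_j$ or $j+1\notin A$. Otherwise $T_{j+1}=-f(j,a_j)=-f(j,c_j)$, so both sequences grow.
\end{proof}

\begin{prop}\label{prop:uniform}
For every predictor $f$, the set $\topes(f,d)$ is a uniform LOP of rank $d$.
\end{prop}
\begin{proof}
If $|A|\leq d$, then $A$ is strongly shattered by Lemma~\ref{lem:compare}(a). If $|A|>d$, then by Lemma~\ref{lem:compare}(b) no tope agrees with $R^A$ on $A$, so $A$ is not shattered.
\end{proof}

For example, a constant predictor gives a Hamming ball of radius $d$. The predictor $f(j,c)=(-1)^c$ counts sign changes and gives the affine cyclic arrangement.

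\subsection{The reflecting predictor}
Define
\[
f^*(j,c)=\begin{cases} + & \text{if } 2c\leq j,\\ - & \text{if } 2c>j.\end{cases}
\]

\begin{thm}\label{thm:reflection}
If $n\geq 2d+1$, then the uniform LOP $\topes(f^*,d)$ has no complete tope.
\end{thm}
\begin{proof}
Identify signs with $\pm1$ and put $h_j(T)=2c_j(T)-j$. This number goes up by one at an error and down by one at a right guess. By the definition of $f^*$,
\begin{equation}\label{eq:walk}
h_{j+1}(T)=\begin{cases} h_j(T)-T_{j+1} & \text{if } h_j(T)\leq 0,\\ h_j(T)+T_{j+1} & \text{if } h_j(T)>0.\end{cases}
\end{equation}
Let $T$ be a tope. Then $h_0(T)=0$ and $h_n(T)\leq 2d-n<0$. Let $e-1$ be the largest index with $h_{e-1}(T)=0$, so that $1\leq e\leq n$. Since the steps are $\pm1$, we have $h_j(T)<0$ for all $j\geq e$. In particular $h_e(T)=-1$ and $T_e=+$.

We claim that $h_j(T^e)=-h_j(T)$ for all $j\geq e$. The vectors $T$ and $T^e$ agree before position $e$, so $h_{e-1}(T^e)=0$ and $h_e(T^e)=1$. Suppose that the claim holds for some $j$ with $e\leq j<n$. Then $h_j(T)<0<h_j(T^e)$, and the two vectors agree at position $j+1$. By~\eqref{eq:walk},
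\[
h_{j+1}(T^e)=h_j(T^e)+T_{j+1}=-\bigl(h_j(T)-T_{j+1}\bigr)=-h_{j+1}(T).
\]
This proves the claim. For $j=n$ it gives $c_n(T^e)=n-c_n(T)\geq n-d>d$. Hence $T^e$ is not a tope.
\end{proof}

\begin{rem}\label{rem:notAOM}
For $d\geq3$ and $n=2d+1$ the system $\topes(f^*,d)$ is not an AOM.
\end{rem}
Indeed, in a uniform AOM of dimension $d$ the $(d-1)$-cubes correspond to the edges of the arrangement and the $d$-cubes to its vertices. So a $(d-1)$-cube lies in at most two $d$-cubes. Now let $W=(-,\ldots,-,+)$, and let $T$ arise from $W$ by changing $k\leq d$ signs among the first $2d-2$ positions, where the changes outside $\{1,\ldots,d-1\}$ are limited to one position $e$. Then $T$ agrees with $R^A$ outside $A=\{1,\ldots,d-1,e\}$, because $f^*(j,d-1)=-$ for $j<2d-2$, $f^*(j,d)=-$ for $j<2d$, and $f^*(2d,d)=+$. The same values show that $W$ agrees with $R^A$ outside $A$ for $e=2d-1$. By Lemma~\ref{lem:compare}(a), the $\{1,\ldots,d-1\}$-cube through $W$ thus lies in a $d$-cube for each of the $d$ values $e=d,\ldots,2d-1$.

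\section{Realization by convex polytopes}\label{sec:realization}
Not every LOP is realizable~\cite{Law83}, and a COM need not even be a fiber of an OM~\cite{Mar26}. Here we show that the systems of Section~\ref{sec:predictors} are realizable.

Say that a polytope $K\subseteq\R^m$ \emph{represents} $\topes\subseteq\{+,-\}^m$ if $K$ meets the open orthant of every $T\in\topes$ and is disjoint from the closed orthant of every $T\notin\topes$. By compactness, a sufficiently small open convex neighborhood of $K$ then meets exactly the orthants in $\topes$.

\begin{thm}\label{thm:realizable}
For every predictor $f$, the set $\topes(f,d)$ is represented by a polytope. In particular, it is a realizable LOP.
\end{thm}
\begin{proof}
For $0\leq j\leq n$ and $0\leq c\leq d+1$, let $\topes_j(c)$ be the set of sign-vectors on $\{j+1,\ldots,n\}$ for which the error count, started with value $c$ after position $j$, ends with value at most $d$. Thus $\topes_0(0)=\topes(f,d)$ and $\topes_j(d+1)=\emptyset$. For $j<n$, $c\leq d$, and $s=f(j,c)$ we have
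\begin{equation}\label{eq:rec}
\topes_j(c)=\bigl(\{s\}\times\topes_{j+1}(c)\bigr)\cup\bigl(\{-s\}\times\topes_{j+1}(c+1)\bigr).
\end{equation}
By downward induction on $j$ we construct polytopes
\[
\R^{n-j}\supseteq K_j(0)\supseteq K_j(1)\supseteq\dots\supseteq K_j(d)\supseteq K_j(d+1)=\emptyset
\]
such that $K_j(c)$ represents $\topes_j(c)$. For $j=n$ and $c\leq d$ take the one-point space $\R^0$.

Let $j<n$ and let $\pi$ be the projection deleting the first coordinate. We define $K_j(c)$ by downward induction on $c$, starting from $K_j(d+1)=\emptyset$ and maintaining $\pi(K_j(c))=K_{j+1}(c)$. For $c\leq d$ and $s=f(j,c)$ put
\[
K'=\conv\Bigl(K_j(c+1)\cup\bigl(\{-s\}\times K_{j+1}(c+1)\bigr)\Bigr),\qquad
K_j(c)=\conv\Bigl(K'\cup\bigl(\{\lambda s\}\times K_{j+1}(c)\bigr)\Bigr),
\]
where $\lambda>0$ is chosen below. Clearly $K_j(c)\supseteq K_j(c+1)$. Since $\pi(K')=K_{j+1}(c+1)\subseteq K_{j+1}(c)$, we have $\pi(K_j(c))=K_{j+1}(c)$. By~\eqref{eq:rec}, the polytope $K_j(c)$ meets the open orthant of every member of $\topes_j(c)$.

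Conversely, let $(t,y)\in K_j(c)$ lie in the closed orthant of $(\sigma,T)$. We have to show $(\sigma,T)\in\topes_j(c)$. From $y\in K_{j+1}(c)$ we get $T\in\topes_{j+1}(c)$, which settles the case $\sigma=s$.

So let $\sigma=-s$, whence $st\leq0$. If $c=d$, then $K'=\emptyset$ and $t=\lambda s$, a contradiction. Otherwise write
\[
(t,y)=\alpha(\lambda s,y')+(1-\alpha)(t'',y'')
\]
with $0\leq\alpha\leq1$, $y'\in K_{j+1}(c)$, and $(t'',y'')\in K'$. Let $\mu$ be the largest absolute value of the first coordinate on $K'$, which does not depend on $\lambda$. From $st\leq0$ we obtain $\alpha\leq\mu/\lambda$. Hence the distance from $y$ to $y''\in K_{j+1}(c+1)$ is at most $\mu/\lambda$ times the diameter of $K_{j+1}(c)$. The polytope $K_{j+1}(c+1)$ has positive distance from each of the finitely many closed orthants it misses. We choose $\lambda$ so large that our bound is smaller than all these distances. Then $K_{j+1}(c+1)$ meets the closed orthant of $T$. This gives $T\in\topes_{j+1}(c+1)$, as required by~\eqref{eq:rec}.
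\end{proof}

\section{Self-dual oriented matroids}\label{sec:selfdual}
We now turn to OMs with the parameters of Larman's conjecture, that is, of rank $r=d+1$ on $2r$ elements.

A realizable OM is given by a subspace $V\subseteq\R^{\E}$ of dimension $r$. Its covectors form the set $\sign(V)$, and its dual is given by $V^\perp$. It is \emph{uniform} if $V$ projects bijectively onto any $r$ coordinates. We call it \emph{self-dual} if its dual is one of its reorientations, that is, if $\sign(V)=S\cdot\sign(V^\perp)$ for some $S\in\{+,-\}^{\E}$, with the product taken coordinatewise. No permutation of the elements is allowed here. Self-duality with a given $S$ and the existence of a complete tope are both invariant under reorientation.

Sign-vectors are \emph{conformal} if no two of them have opposite non-zero signs at any element.

\begin{lem}\label{lem:conformal}
Let $X_1,\ldots,X_k$ be conformal non-zero covectors of a realizable uniform OM. If every element is a zero of some $X_i$, then the OM has a complete tope.
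\end{lem}
\begin{proof}
A non-zero $v\in V$ has fewer than $r$ zeros. By uniformity it can be perturbed within $V$ so as to take arbitrary signs there. Hence every sign-vector without zeros that agrees with some $X_i$ on its support is a tope. Choose $T\in\{+,-\}^{\E}$ agreeing with each $X_i$ on its support. Then $T$ is a tope, and if $X_i$ vanishes at $e$, then so is $T^e$.
\end{proof}

\begin{thm}\label{thm:selfdual}
Every realizable self-dual uniform OM of rank $r\geq3$ on $2r$ elements has a complete tope.
\end{thm}
\begin{proof}
Let $A$ and $B$ be the sets of elements on which $S$ is positive and negative, respectively. If one of them had fewer than $r$ elements, some non-zero $v\in V$ would vanish on it. By self-duality there would be $w\in V^\perp$ with $\sign(w)=\pm\sign(v)$, contradicting orthogonality. Thus $|A|=|B|=r$.

By uniformity, $V=\{(y,My)\mid y\in\R^A\}$ for a $B\times A$ matrix $M$ all of whose minors are non-zero. Then $V^\perp=\{(-M^{\top}z,z)\mid z\in\R^B\}$. By self-duality, the sign-vectors of
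\begin{equation}\label{eq:both}
(y,My)\qquad\text{and}\qquad(M^{\top}z,z)
\end{equation}
are covectors of our OM for all $y\in\R^A$ and $z\in\R^B$.

For rows $a\neq b$ and columns $i\neq j$ consider the cross-ratio
\[
\rho(a,b;i,j)=\frac{M_{ai}M_{bj}}{M_{aj}M_{bi}}.
\]
It differs from $1$, and exchanging $a$ and $b$ inverts it. For fixed $i,j$, two of the $r\geq3$ quotients $M_{ci}/M_{cj}$ have the same sign. So some cross-ratio is larger than $1$. Choose $a,b,i,j$ such that $\rho=\rho(a,b;i,j)$ is the smallest cross-ratio larger than $1$. Reorientation changes signs of rows and columns of $M$ and preserves all cross-ratios. Since $\rho>0$, we may assume that $M_{ai},M_{aj},M_{bi},M_{bj}$ are positive.

Put $\theta_c=M_{ci}/M_{cj}$ for $c\in B$. These numbers are distinct, $0<\theta_b<\theta_a$, and $\theta_a/\theta_b=\rho$. No $\theta_c$ lies strictly between $\theta_b$ and $\theta_a$, since otherwise $1<\rho(a,c;i,j)<\rho$. Let $y$ have entries $y_i=1$, $y_j=-\theta$, and zeros elsewhere. Then $(My)_c=M_{cj}(\theta_c-\theta)$. So for $\theta\in[\theta_b,\theta_a]$ the signs of $My$ on $B\setminus\{a,b\}$ form one fixed sign-vector $P$. Let $X_1$ and $X_2$ be the sign-vectors of $(y,My)$ for $\theta=\theta_a$ and $\theta=\theta_b$.

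In the same way put $\eta_k=M_{ak}/M_{bk}$ for $k\in A$. These numbers are distinct, $0<\eta_j<\eta_i$, and $\eta_i/\eta_j=\rho$. No $\eta_k$ lies strictly between $\eta_j$ and $\eta_i$, since otherwise $1<\rho(a,b;i,k)<\rho$. Let $z$ have entries $z_a=1$, $z_b=-\eta$, and zeros elsewhere. Then $(M^{\top}z)_k=M_{bk}(\eta_k-\eta)$. So for $\eta\in[\eta_j,\eta_i]$ the signs of $M^{\top}z$ on $A\setminus\{i,j\}$ form one fixed sign-vector $P'$. Let $X_3$ and $X_4$ be the sign-vectors of $(M^{\top}z,z)$ for $\eta=\eta_i$ and $\eta=\eta_j$.

By~\eqref{eq:both} we have found the following four covectors:
\[
\begin{array}{c|cccccc}
 & i & j & a & b & A\setminus\{i,j\} & B\setminus\{a,b\}\\ \hline
X_1 & + & - & 0 & - & 0 & P\\
X_2 & + & - & + & 0 & 0 & P\\
X_3 & 0 & - & + & - & P' & 0\\
X_4 & + & 0 & + & - & P' & 0
\end{array}
\]
They are conformal, and every element is a zero of one of them. Lemma~\ref{lem:conformal} concludes the proof.
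\end{proof}

The assumption $r\geq3$ is necessary. Four lines through the origin of $\R^2$ give a self-dual OM whose tope graph is an $8$-cycle.

\section{Convex sets and dominating sets}\label{sec:corollaries}
Theorem~\ref{thm:main} has two consequences that can be stated without any matroid terminology. The first is a convex form of McMullen's problem. A generic $d$-dimensional affine subspace of $\R^n$ meets every coordinate subspace of codimension $d$, and we keep only this property and convexity.

\begin{cor}\label{cor:convex}
For $n\geq d\geq1$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $n\leq 2d$,
\item[(ii)] for every convex set $K\subseteq\R^n$ that meets all coordinate subspaces of codimension $d$, there is a closed orthant $O$ such that $K\cap O$ meets all $n$ coordinate hyperplanes.
\end{itemize}
\end{cor}
\begin{proof}
If $n\leq 2d$, then $K$ contains two points whose zero sets cover all coordinates. They lie in a common closed orthant.

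If $n\geq 2d+1$, let $K$ be a polytope representing $\topes(f^*,d)$. For every set $A$ of $d$ coordinates, the projection of $K$ to $\R^A$ meets all open orthants. Being convex, it contains the origin. So $K$ meets all coordinate subspaces of codimension $d$. Suppose that $K$ meets every coordinate hyperplane within the closed orthant of $T$. Then it meets the closed orthants of $T$ and of all $T^e$. Hence $T$ is a complete tope, contradicting Theorem~\ref{thm:reflection}.
\end{proof}

A set $D\subseteq\{+,-\}^n$ is \emph{dominating} if every vertex of the hypercube $Q_n$ is in $D$ or has a neighbor in $D$. Equivalently, the complement of $D$ has no complete member.

\begin{cor}\label{cor:dominating}
The smallest VC-dimension of a dominating set of $Q_n$ is $\lfloor n/2\rfloor$.
\end{cor}
\begin{proof}
A set $A$ is not shattered by $D$ if and only if $\E\setminus A$ is strongly shattered by the complement of $D$. So if $D$ has VC-dimension $k<n$, then its complement strongly shatters all sets of size at most $n-k-1$. If $D$ is dominating, Lemma~\ref{lem:twocubes} gives $n>2(n-k-1)$, that is, $k\geq\lfloor n/2\rfloor$.

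Conversely, let $d=\lfloor(n-1)/2\rfloor$ and let $D$ be the complement of $\topes(f^*,d)$. It is dominating by Theorem~\ref{thm:reflection}. By Proposition~\ref{prop:uniform} it shatters no set of size $n-d$. So its VC-dimension is at most $n-d-1=\lfloor n/2\rfloor$.
\end{proof}

The non-topes of a uniform OM are exactly the topes of its dual~\cite{BLSWZ}. Larman's conjecture therefore says that some dominating set of $Q_{2r}$ is the tope set of a realizable uniform OM of rank $r$. Such a tope set has VC-dimension $r$. By Corollary~\ref{cor:dominating}, dominating sets of this VC-dimension exist for every $r$. Hence no argument that uses only the VC-dimension can refute the conjecture.

\section{Problems}\label{sec:problems}
The main question is still Larman's. By Remark~\ref{rem:notAOM} and Theorem~\ref{thm:selfdual}, extremal configurations for large $d$ come neither from our systems nor from self-dual ones. It would be interesting to know whether COMs and OMs behave differently here.

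\begin{prob}
Is there a $d$ such that every uniform AOM of dimension $d$ on $2d+1$ elements has a complete tope?
\end{prob}

The proof of Theorem~\ref{thm:selfdual} needs real numbers to select a smallest cross-ratio. Shannon's theorem rests on a similar choice and fails for non-realizable OMs~\cite{GK26}.

\begin{prob}
Does every self-dual uniform OM of rank at least $3$ have a complete tope?
\end{prob}

Finally, the average degree in the tope graph of a uniform LOP of rank $d$ tends to $2d$ as $n$ grows. Theorem~\ref{thm:reflection} gives maximum degree at most $2d$ for $n=2d+1$.

\begin{prob}
What is the smallest possible maximum degree of the tope graph of a uniform LOP of rank $d$ on $n$ elements, when $n$ is large?
\end{prob}

\end{document}
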